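\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}

\begin{document}

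\title[LCS reduction at arbitrary values]{Locally conformally symplectic reduction at arbitrary values of the momentum mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for Stanciu's reduction of a locally conformally symplectic (LCS) manifold at a regular value to be LCS. It is valid for every connected Lie group and every form in the conformal class. The exactness of the Lee form along the characteristic foliation, previously a hypothesis, turns out to be automatic. We then show that level sets admit no general singular reduction theorem, while preimages of rays do: under a properness assumption, their quotients are stratified by LCS manifolds, at every value. The proof uses a shifting construction for LCS manifolds. For compact groups, we obtain locally conformally K\"ahler and Vaisman quotients at values which need not be fixed by the coadjoint action.
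\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symplectic reduction can be carried out at every value of the momentum mapping. For a proper action the quotient is stratified by symplectic manifolds (\cite{sl}, \cite{lw}), and for a compact group acting on a K\"ahler manifold the strata are K\"ahler. This paper is about the corresponding statements for locally conformally symplectic (LCS) manifolds, that is, manifolds with a non-degenerate two-form $\omega$ and a closed one-form $\theta$, the Lee form, such that $d\omega=\theta\wedge\omega$.

LCS reduction was introduced by Haller and Rybicki \cite{hr}. Its locally conformally K\"ahler (LCK) version at the value zero is due to Gini, Ornea and Parton \cite{gop}. Domitrz \cite{dom} showed that, when the leaf space of the characteristic foliation of a submanifold is smooth and of dimension greater than two, it inherits an LCS structure exactly when $\theta$ is exact along the leaves.

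Using this result, Stanciu \cite{st} treated non-zero regular values $\xi$ of the momentum mapping $\mu$ of a twisted Hamiltonian action of $G$ (see also \cite{st2}). He factors $\mu^{-1}(\xi)$ along $\F=T\mu^{-1}(\xi)\cap(T\mu^{-1}(\xi))^\omega$. His main theorem states that the quotient, if smooth, is LCS under either of the following hypotheses, where $X_a$ is the fundamental vector field of $a\in\fg$:
\begin{itemize}
\item[(S1)] $\omega$ is $G$-invariant;
\item[(S2)] $G$ is compact, $\xi\wedge\theta_x(X_\cdot)=0$ for all $x\in\mu^{-1}(\xi)$, and $\theta$ is exact along $\F$.
\end{itemize}
For an LCK quotient he also requires that the stabilizer $G_\xi$ be all of $G$ and that the $\omega$-dual $\theta^\omega$ of $\theta$ be holomorphic. Both \cite{st} and Ornea and Verbitsky \cite[Remark 35.14]{ov} point to the lack of a shifting trick as the difficulty at non-zero values.

Our first result replaces (S1) and (S2) by a necessary and sufficient condition. Put
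\[
\fk_\xi=\{a\in\Ker\xi \mid \xi([a,\Ker\xi])=0\}.
\]
For $\xi\ne0$ and $x\in\mu^{-1}(\xi)$, define $\chi,\nu_x\in\fk_\xi^*$ by
\begin{equation}\label{eq:nu}
\xi([a,\cdot])=\chi(a)\,\xi,\qquad \nu_x(a)=\theta_x(X_a)-\chi(a).
\end{equation}
For $\xi=0$ put $\nu_x=0$. Let $N_\xi$ be the quotient of $\mu^{-1}(\xi)$ in which two points are identified when a piecewise smooth curve tangent to $\F$ joins them. If $\F$ is a foliation, this is its leaf space.

\medskip
\noindent{\bf Theorem A} (see Theorem \ref{th:level}). {\em Let a connected Lie group $G$ act twisted Hamiltonian on a connected LCS manifold $(M,\omega,\theta)$, and let $\xi$ be a regular value of $\mu$. Then $\F$ is a foliation if and only if
\begin{equation}\tag{$*$}\label{star}
\text{on each component of }\mu^{-1}(\xi),\ \nu\text{ vanishes everywhere or nowhere.}
\end{equation}
Suppose that $N_\xi$ is a smooth manifold and $\pi:\mu^{-1}(\xi)\to N_\xi$ is a submersion. Then $N_\xi$ has an LCS form $\omega_\xi$ with
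\[
\pi^*\omega_\xi=e^f\omega|_{\mu^{-1}(\xi)}
\]
for some smooth function $f$ if and only if \eqref{star} holds.}
\medskip

Thus, whenever $\F$ is a foliation with smooth leaf space, the leaf space is LCS, with no hypothesis on $G$, $\omega$ or $\theta$. The reason is that Domitrz's obstruction is a multiple of the Reeb class of the foliation, and so it vanishes when the leaf space is a manifold of positive dimension. Condition \eqref{star} does not follow from the smoothness of $N_\xi$, even for a free action of $T^2$ on $T^4$ (Example \ref{ex:counter}). For compact $G$, both (S1) and (S2) force $\nu\equiv0$. The other alternative in \eqref{star} gives quotients of dimension $\dim M-\dim G-\dim G_\xi+2$, two more than those of \cite{st}.

One would also like to drop the regularity of $\xi$ and the smoothness of the quotient. For level sets this is impossible. Even if $M$ and $G$ are compact, the action is free and $\omega$ is invariant, $N_\xi$ can be a Cantor set at a singular value and non-Hausdorff at a regular one (Example \ref{ex:wild}). It becomes possible for the preimage of the ray through $\xi$, which depends only on the conformal class of $\omega$. Let $K_\xi\subset G$ be the connected subgroup with Lie algebra $\fk_\xi$.

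\medskip
\noindent{\bf Theorem B} (see Theorem \ref{th:ray}). {\em Let $\xi\in\fg^*$ be arbitrary and $P=\mu^{-1}(\R_{>0}\xi)$. Assume that the closure of $K_\xi$ acts properly on $M$. Then the orbit type pieces of $P$ are submanifolds whose characteristic leaves are the $K_\xi$-orbits.

If $K_\xi$ is closed, then $M_\xi=P/K_\xi$ is a stratified space whose strata are LCS manifolds. For $\xi\neq0$ it is the reduction at zero of an LCS manifold $M\times C_\xi$, where $C_\xi$ is a symplectic cone depending only on $G$ and $\xi$.}
\medskip

The last assertion is a shifting trick for LCS manifolds. Theorem B also gives a stratification of the level set quotient at singular values, when the group which generates $\F$ acts properly (Corollary \ref{cor:singlevel}), and it explains the two alternatives in \eqref{star} (Proposition \ref{prop:types}). Both reductions are compatible with complex structures:

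\medskip
\noindent{\bf Theorem C} (see Theorem \ref{th:lck}). {\em Suppose that $M$ is LCK and that $G$ is compact and acts holomorphically.
\begin{enumerate}[1)]
\item If $K_\xi$ is closed, the strata of $M_\xi$ are LCK.
\item Let $\xi$ be regular, $N_\xi$ a manifold and $\pi$ a submersion. Then $N_\xi$ is LCK if $\nu$ vanishes nowhere, and also if $\omega$ is $G$-invariant and $\theta^\omega$ is holomorphic.
\item If $\omega$ is $G$-invariant and Vaisman, these quotients are Vaisman.
\end{enumerate}}
\medskip

No assumption is made on $G_\xi$. Level sets with $\nu\equiv0$ of a non-invariant form are not covered by Theorem C; for them we do not improve on the LCK result of \cite{st}.

Several ingredients come from contact and symplectic geometry. Reduction along rays is due to Willett \cite{wi} for contact manifolds (see also \cite{zz}). Dr\u agulete \cite{dr} developed it for symplectic manifolds, together with a shifting theorem, assuming transversality and $\Ker\xi+\fg_\xi=\fg$. The algebra $\fk_\xi$, in a form which avoids the last condition, appears in contact reduction in \cite{lrvz}; compare \cite{gg}. The local structure of the singularities is taken from \cite{sl} and \cite{lw}. Our complex structures are obtained by reducing polarizations, in the manner of Guillemin and Sternberg \cite{gs}. The K\"ahler ray quotient of \cite{dr} is instead obtained by restricting $J$ to the horizontal spaces, which are not $J$-invariant in general (Example \ref{ex:hopf}).

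Section \ref{sec:prelim} fixes the conventions. Theorems A, B and C are proved in Sections \ref{sec:level}, \ref{sec:ray} and \ref{sec:lck}, and Section \ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:prelim}

Manifolds are Hausdorff and second countable. The components of a submanifold or of a quotient may have different dimensions, and a foliation is an involutive distribution of locally constant rank. As in \cite{st}, $(M,\omega,\theta)$ is a connected LCS manifold whose Lee form is not exact, and $G$ is a connected Lie group.

\subsection{Twisted Hamiltonian actions}
Write $d_\theta=d-\theta\wedge$, and define $\theta^\omega$ by $i_{\theta^\omega}\omega=\theta$. We have
\begin{equation}\label{eq:cartan}
\mathcal L_X-\theta(X)=d_\theta i_X+i_Xd_\theta,\qquad d_{\theta+df}(e^f\beta)=e^fd_\theta\beta .
\end{equation}
A function $\rho$ with $d_\theta\rho=0$ satisfies a homogeneous linear differential equation along every path, so it vanishes everywhere or nowhere. The second case would make $\theta$ exact. Hence $d_\theta$ is injective on $C^\infty(M)$.

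\begin{definition}
An action of $G$ on $M$ is {\em twisted Hamiltonian} if for every $a\in\fg$ there is a function $\rho_a$, necessarily unique, with $i_{X_a}\omega=d_\theta\rho_a$. Its {\em momentum mapping} is given by $\mu(x)(a)=\rho_a(x)$.
\end{definition}

By \eqref{eq:cartan}, $\mathcal L_{X_a}\omega=\theta(X_a)\omega$, and also $\mathcal L_{X_a}\theta=d(\theta(X_a))$. Integrating, we get functions $\varphi_g$ such that
\[
g^*\omega=e^{\varphi_g}\omega,\qquad g^*\theta=\theta+d\varphi_g,\qquad \tfrac{d}{dt}\big|_{t=0}\varphi_{\exp ta}=\theta(X_a),
\]
and $\varphi_{gh}=\varphi_g\circ h+\varphi_h$. Replacing $(\omega,\theta)$ by $(e^f\omega,\theta+df)$ replaces $\mu$ by $e^f\mu$.

The next lemma is essentially known (see \cite{hr}, \cite{st}, \cite{csy}). We include a proof to show that compactness is not needed.

\begin{lemma}\label{lem:equiv}
\begin{enumerate}[1)]
\item For all $g\in G$ and $a,b\in\fg$,
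\[
\mu(gx)=e^{\varphi_g(x)}\Ad_g^*\mu(x),\qquad \omega(X_a,X_b)=\rho_{[a,b]}.
\]
\item If a closed subgroup $L\subset G$ acts properly, the conformal class of $\omega$ contains an $L$-invariant form. For such a form, $\theta$ is $L$-invariant, $\mu$ is $L$-equivariant, and $\theta(X_a)=0$ for $a\in\fl$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Put $a'=\Ad_{g^{-1}}a$. Pulling back $d_\theta\rho_a=i_{X_a}\omega$ by $g$ gives
\[
d_{\theta+d\varphi_g}(g^*\rho_a)=e^{\varphi_g}i_{X_{a'}}\omega=d_{\theta+d\varphi_g}(e^{\varphi_g}\rho_{a'}).
\]
By injectivity, $g^*\rho_a=e^{\varphi_g}\rho_{a'}$, which is the first formula. Differentiating it along $g=\exp tb$ gives $d_\theta\rho_a(X_b)=\rho_{[a,b]}$, which is the second.

2) Divide $\omega$ by its norm in an $L$-invariant Riemannian metric. For the resulting form, $\varphi_g=0$ for all $g\in L$.
\end{proof}

\subsection{The group associated with a ray}
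Fix $\xi\in\fg^*$ and write $W=\Ker\xi$. The space $\fk_\xi$ is the radical of the form $\xi([\cdot,\cdot])$ on $W$. It is also the intersection of $W$ with the subalgebra stabilizing the line $\R\xi$. Since $\xi([\fk_\xi,\fk_\xi])=0$, it is a subalgebra. The group $K_\xi$ and its closure preserve the ray $\R_{>0}\xi$, and therefore also $W$ and $\fk_\xi$. Note that $K_0=G$.

The set
\[
P=\mu^{-1}(\R_{>0}\xi)
\]
is open in the common zero set of the functions $\rho_a$, $a\in W$. By Lemma \ref{lem:equiv} it is invariant under the closure of $K_\xi$. On $P$ we write $\mu=r\xi$ with $r>0$, taking $r=1$ if $\xi=0$. Then
\begin{equation}\label{eq:onP}
\omega(X_a,X_b)=r\,\xi([a,b])\quad\text{on }P.
\end{equation}

\begin{remark}\label{rem:compact}
If some $e\in\fg_\xi$ has $\xi(e)=1$, then $\chi(a)=\xi([a,e])=0$ and $\fk_\xi=\fg_\xi\cap W$. Such an $e$ exists when $G$ is compact and $\xi\neq0$: take a multiple of the vector dual to $\xi$ under an invariant inner product. In this case $K_\xi$ is closed whenever a positive multiple of $\xi|_{\fg_\xi}$ integrates to a character of $G_\xi$, which holds for a dense set of rays.
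\end{remark}

\subsection{Proper actions and stratified spaces}\label{ss:proper}
We use the following standard facts about a proper action of a Lie group $L$ on $M$ (see \cite[Chapter 2]{dk}). Every orbit has an invariant tubular neighbourhood. The stabilizers of points near $x$ are conjugate to subgroups of $L_x$. For a compact subgroup $H$ with normalizer $N(H)$, the set $M_H=\{x\mid L_x=H\}$ is open in the fixed point set of $H$, and is a submanifold with $T_xM_H=(T_xM)^H$. The group $N(H)/H$ acts freely and properly on $M_H$. The natural map $L\times_{N(H)}M_H\to M$ is an embedding, whose image $M_{(H)}$ is the set of points of orbit type $(H)$.

Following \cite{lw}, a {\em stratified space} is defined recursively as a Hausdorff space partitioned into connected manifolds, the strata, such that each point has a neighbourhood isomorphic, as a partitioned space, to the product of a ball in its stratum and the open cone over a compact stratified space. Apart from the Hausdorff property, this is a local condition.

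\begin{theorem}[{\cite[Theorem 2]{lw}, extending \cite{sl}}]\label{th:lw}
Let a Lie group $G$ act properly on a symplectic manifold $Y$, with equivariant momentum mapping $\Phi$. Then the connected components of the sets $(\Phi^{-1}(0)\cap Y_{(H)})/G$ form a stratification of $\Phi^{-1}(0)/G$.
\end{theorem}

\section{Reduction of level sets}\label{sec:level}

\subsection{The Lee form along the characteristic foliation}
For a submanifold $Q\subset M$, the {\em characteristic distribution} is $\F=TQ\cap(TQ)^\omega$, the kernel of $\omega|_Q$. A form is {\em basic} if it is annihilated by $i_v$ and $\mathcal L_v$ for all sections $v$ of $\F$.

\begin{proposition}\label{prop:reeb}
Suppose that $\omega|_Q$ has constant rank $2m$. Then $\F$ is a foliation, and the following hold.
\begin{enumerate}[1)]
\item If $m\ge1$ and $f\in C^\infty(Q)$, these conditions are equivalent: $\theta+df$ vanishes on $\F$; the form $e^f\omega|_Q$ is basic; the form $(e^f\omega|_Q)^m$ is basic.
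\item If $\pi:Q\to N$ is a surjective submersion whose fibres are the leaves of $\F$, then $N$ has an LCS form $\omega_N$, unique up to a conformal factor, with $\pi^*\omega_N=e^f\omega|_Q$ for some $f$. If $m\geq 1$, its Lee form pulls back to $\theta|_Q+df$; in particular, $\theta$ is exact along $\F$. One can take $f=0$ if $\theta$ vanishes on $\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
All forms are restricted to $Q$. For sections $v,w$ of $\F$ we have $\mathcal L_v\omega=i_v(\theta\wedge\omega)=\theta(v)\omega$, and so $i_{[v,w]}\omega=\mathcal L_vi_w\omega-i_w\mathcal L_v\omega=0$. Thus $\F$ is involutive. Moreover,
\[
\mathcal L_v(e^f\omega)^k=k\,(\theta+df)(v)\,(e^f\omega)^k .
\]
Since $\omega^k$ has no zeros for $1\le k\le m$, this proves 1).

In 2) there is nothing to prove if $m=0$, so let $m\geq1$. Each leaf is immersed bijectively onto a fibre, so the two have the same dimension and $\Ker d\pi=\F$. Choose a Riemannian metric on $N$. Its volume form is defined locally, up to sign. The pullback of this form and $\omega^m$ are both nowhere vanishing sections of the line bundle $\Lambda^{2m}(TQ/\F)^*$. Hence there is a unique $f\in C^\infty(Q)$ such that, locally,
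\[
(e^f\omega)^m=\pm\pi^*\mathrm{vol}.
\]
The right-hand side is basic. By 1), $e^f\omega$ is basic and $\theta+df$ vanishes on $\F$. Being closed, $\theta+df$ is basic too. If $\theta$ vanishes on $\F$, the same holds with $f=0$.

The fibres of $\pi$ are connected, so these two forms descend to forms $\omega_N$ and $\theta_N$. The form $\omega_N$ is non-degenerate because $\Ker d\pi=\F$. The equations $d\omega_N=\theta_N\wedge\omega_N$ and $d\theta_N=0$ hold because they hold after pullback. Two choices of $\omega_N$ are positive multiples of each other at every point, which gives the uniqueness.
\end{proof}

\begin{remark}
The form $\omega^m$ is a transverse volume form and $d\omega^m=m\,\theta\wedge\omega^m$. So $m[\theta|_\F]$ is, up to the sign convention, the Reeb class of $\F$, the obstruction to the existence of a basic transverse volume form (see \cite{ab}). The obstruction of \cite{dom} therefore depends only on the foliation. It vanishes, for instance, for every Riemannian foliation of positive codimension.
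\end{remark}

\subsection{The rank of the characteristic distribution}
Put $Z=\mu^{-1}(\xi)$. We call $\xi$ a {\em clean} value if $Z$ is a submanifold with $T_xZ=\Ker d_x\mu$ for all $x\in Z$. Regular values are clean. Following \cite{st}, consider the vector fields
\[
Y_a=X_a+\xi(a)\theta^\omega,\qquad a\in\fg .
\]
At $x\in Z$ we have $d_x\rho_a=i_{Y_a}\omega$. Hence, for a clean value,
\begin{equation}\label{eq:perp}
(T_xZ)^\omega=\{Y_a(x)\mid a\in\fg\}.
\end{equation}
By Lemma \ref{lem:equiv},
\begin{equation}\label{eq:B}
B_x(a,b):=\omega_x(Y_a,Y_b)=\xi([a,b])+\xi(a)\theta_x(X_b)-\xi(b)\theta_x(X_a).
\end{equation}

\begin{lemma}\label{lem:rank}
Let $\xi$ be a clean value and $x\in Z$. Then
\[
\dim\F_x=\codim_xZ-\dim(W/\fk_\xi)-\begin{cases}0&\text{if }\nu_x=0,\\ 2&\text{if }\nu_x\ne0.\end{cases}
\]
In particular, if $\xi\neq0$ is regular, then $\dim\F_x$ is $\dim\fk_\xi+1$ in the first case and $\dim\fk_\xi-1$ in the second.
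\end{lemma}

\begin{proof}
The space $\F_x$ is the radical of $\omega$ on $(T_xZ)^\omega$. By \eqref{eq:perp},
\[
\dim\F_x=\codim_xZ-\operatorname{rank}B_x .
\]
If $\xi=0$, then $B_x=0$ and we are done. Let $\xi\ne0$. On $W$ the form $B_x$ equals $\xi([\cdot,\cdot])$, so it is non-degenerate on any complement $\fm$ of $\fk_\xi$ in $W$. The $B_x$-orthogonal of $\fm$ in $\fg$ is a complement of $\fm$ which contains $\fk_\xi$. It is therefore of the form $\fk_\xi\oplus\R e$ with $\xi(e)=1$. The form $B_x$ vanishes on $\fk_\xi\times\fk_\xi$, and \eqref{eq:B} gives
\[
B_x(a,e)=\chi(a)-\theta_x(X_a)=-\nu_x(a),\qquad a\in\fk_\xi .
\]
So the rank of $B_x$ is $\dim\fm$ if $\nu_x=0$, and $\dim\fm+2$ otherwise.
\end{proof}

The form $\nu$ has a geometric meaning. Let $\xi\ne0$ be regular. Near $Z$, the set $P$ is a manifold, cut out transversally by the functions $\rho_a$, $a\in W$, and $Z$ is its regular hypersurface $\{r=1\}$. If $\xi(e)=1$, then $r=\rho_e|_P$. Hence, along $Z$,
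\begin{equation}\label{eq:dr}
dr(X_a)=\xi([e,a])+\theta(X_a)=\nu(a),\qquad a\in\fk_\xi .
\end{equation}
Thus $\nu_x=0$ if the $K_\xi$-orbit of $x$ is tangent to $Z$ at $x$, and $\nu_x\neq0$ if it is transverse to $Z$ in $P$.

\subsection{The reduction theorem}

\begin{theorem}\label{th:level}
Let $G$ act twisted Hamiltonian on $(M,\omega,\theta)$, and let $\xi$ be a clean value of $\mu$. The following are equivalent:
\begin{enumerate}[(i)]
\item on each component of $Z$, $\nu$ vanishes everywhere or nowhere;
\item $\F$ is a foliation.
\end{enumerate}
If $N_\xi$ is a smooth manifold and $\pi:Z\to N_\xi$ is a submersion, they are also equivalent to:
\begin{enumerate}[(i)]
\item[(iii)] $N_\xi$ has an LCS form $\omega_\xi$ with $\pi^*\omega_\xi=e^f\omega|_Z$ for some $f\in C^\infty(Z)$.
\end{enumerate}
In that case the conformal class of $\omega_\xi$ is unique, and one can take $f=0$ if $\omega$ is $G$-invariant.
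\end{theorem}

\begin{proof}
By Lemma \ref{lem:rank}, (i) says that $\F$ has locally constant rank. By Proposition \ref{prop:reeb}, this is equivalent to (ii).

Now let $\pi$ be a submersion onto a manifold. It is an open map with connected fibres, so the components of $Z$ correspond to those of $N_\xi$. If (ii) holds, then Proposition \ref{prop:reeb}, applied to each component, gives (iii) and the uniqueness. If $\omega$ is invariant, then $\theta(Y_a)=\theta(X_a)=0$, so $\theta$ vanishes on $\F$ and we may take $f=0$.

Conversely, if (iii) holds, the non-degeneracy of $\omega_\xi$ gives $\F=\Ker d\pi$, and (ii) follows.
\end{proof}

\begin{remark}
Under (S1) or (S2), $\theta_x(X_a)=0$ for all $a\in W$ and $x\in Z$. Then $\nu_x=-\chi$ does not depend on $x$, and (i) holds. So Theorem \ref{th:level} contains the main theorem of \cite{st}. Condition (i) also holds for every action and every choice of $\omega$ if $\xi=0$ or $\fk_\xi=0$. This covers all values of $\xi$ for $G=\R$, $S^1$ and $SU(2)$.

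If $G$ is compact and $\xi\ne0$ is regular, then $\dim\fk_\xi=\dim G_\xi-1$. The quotient has dimension $\dim M-\dim G-\dim G_\xi$ where $\nu\equiv0$, and two more where $\nu\neq0$.
\end{remark}

\section{Singular reduction along rays}\label{sec:ray}

In this section $\xi\in\fg^*$ is arbitrary. We write $K=K_\xi$ and $\fk=\fk_\xi$, and we denote by $L$ the closure of $K$ in $G$. For a subspace $\mathfrak a\subset\fg$, put $\mathfrak a\cdot x=\{X_a(x)\mid a\in\mathfrak a\}$.

\subsection{The orbit type pieces}
Assume that $L$ acts properly on $M$. The set $P$ and the characteristic distributions of its submanifolds are conformally invariant, so by Lemma \ref{lem:equiv} we may take $\omega$ to be $L$-invariant. For a compact subgroup $H\subset L$, put $P_H=P\cap M_H$ and $P_{(H)}=P\cap M_{(H)}$. The form $\omega$ is non-degenerate on $M_H$, since the fixed vectors of a compact group of linear symplectic maps form a symplectic subspace.

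\begin{lemma}\label{lem:pieces}
\begin{enumerate}[1)]
\item $P_H$ is a submanifold of $M_H$. For $x\in P_H$, the $\omega$-orthogonal of $T_xP_H$ in $T_xM_H$ is $W^H\cdot x$. If $a\in W^H$ and $X_a(x)=0$, then $X_a$ vanishes on $M_H$.
\item The characteristic distribution of $P_H$ is $x\mapsto\fk^H\cdot x$.
\item $P_{(H)}$ is a submanifold of $M$. Its characteristic distribution is $x\mapsto\fk\cdot x$, and it has constant rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in P_H$. The element $\mu(x)=r\xi$ is fixed by $H$, and hence so is $\xi$. Write $b^H$ for the average of $b\in\fg$ over $H$.

1) If $a\in W$ and $X_a(x)=0$, then \eqref{eq:onP} gives $a\in\fk\subset\fl$, so $a\in\fh$. This proves the last assertion.

For $y\in M_H$, the element $\mu(y)$ is fixed by $H$, so $\rho_b(y)=\rho_{b^H}(y)$. Near $x$, the set $P_H$ is therefore the zero set in $M_H$ of the functions $\rho_a$ with $a\in W^H$. If $a\in W^H\cap\fh$, then $d_\theta\rho_a=0$ along $M_H$ and $\rho_a(x)=0$. Thus $\rho_a$ vanishes on the component of $M_H$ through $x$. It is then enough to let $a$ run through a basis of a complement of $W^H\cap\fh$ in $W^H$. The corresponding vectors $X_a(x)$ lie in $T_xM_H$ and are linearly independent, and $d_x\rho_a=i_{X_a}\omega$. These equations therefore cut out $P_H$ transversally, and 1) follows.

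2) By 1) and \eqref{eq:onP}, the characteristic space at $x$ consists of the vectors $X_a(x)$ with $a\in W^H$ and $\xi([a,W^H])=0$. As $\xi$ and $a$ are fixed by $H$, we have $\xi([a,b])=\xi([a,b^H])$ for all $b\in W$. The condition thus means $a\in\fk^H$.

3) By \S\ref{ss:proper}, $P_{(H)}\cong L\times_{N(H)}P_H$ is a submanifold, with tangent space $\fl\cdot x+T_xP_H$ at $x\in P_H$. Let $b\in\fl$. Then $b-b^H\in\fl\cap W$, and $\fl\cap W=\fk$ because $\fl$ stabilizes $\R\xi$. Also, $b^H$ lies in the Lie algebra of $N(H)$, which preserves $P_H$. Hence
\[
T_xP_{(H)}=\fk\cdot x+T_xP_H .
\]
For $a\in\fk$, the function $\rho_a$ vanishes on $P$, so $i_{X_a}\omega=d_\theta\rho_a$ restricts to zero on $P_{(H)}$. Together with 2), this shows that the characteristic space at $x$ is $\fk\cdot x$, of dimension $\dim\fk-\dim(\fk\cap\fh)$. Since $L$ preserves $\omega$ and $\fk$, the same holds at every point of $P_{(H)}$.
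\end{proof}

\subsection{A shifting construction}
The product of $M$ with a symplectic manifold has no natural LCS structure, because the two forms do not scale together. This can be remedied when the second factor has dilations.

By a {\em symplectic $G$-cone} we mean a connected manifold $C$ with a one-form $\eta$ and commuting actions of $G$ and of $\R_{>0}$, the latter denoted by $\delta_s$, such that $d\eta$ is symplectic, $G$ preserves $\eta$, $\delta_s^*\eta=s\eta$, and $\eta$ vanishes on the $\R_{>0}$-orbits. Define $j:C\to\fg^*$ by $j(c)(a)=\eta_c(X_a)$.

\begin{lemma}\label{lem:product}
Let $C$ be a symplectic $G$-cone. Then $\Omega=\omega+d_\theta\eta$ is an LCS form on $M\times C$ with Lee form $\theta$. The action
\[
g\cdot(x,c)=\big(gx,\ \delta_{\exp\varphi_g(x)}(gc)\big)
\]
is twisted Hamiltonian, with momentum mapping $\Phi(x,c)=\mu(x)-j(c)$.
\end{lemma}

\begin{proof}
Clearly $d_\theta\Omega=0$. For a positive function $s$ on an open subset of $M$, let $\Psi_s(x,c)=(x,\delta_{s(x)}c)$. As $\eta$ vanishes on the $\R_{>0}$-orbits, $\Psi_s^*\eta=s\eta$. Locally write $\theta=d\lambda$ and take $s=e^{-\lambda}$. Then
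\[
e^{-\lambda}\Omega=e^{-\lambda}\omega+d(e^{-\lambda}\eta)=\Psi_s^*(e^{-\lambda}\omega+d\eta),
\]
which is non-degenerate.

The formula in the statement defines an action because $\varphi_{gh}=\varphi_g\circ h+\varphi_h$. This action satisfies $g^*\eta=e^{\varphi_g}\eta$, so $\mathcal L_{X_a}\eta=\theta(X_a)\eta$. By \eqref{eq:cartan}, $i_{X_a}d_\theta\eta=-d_\theta(\eta(X_a))$, and $\eta(X_a)=j(\cdot)(a)$.
\end{proof}

Suppose now that $\xi\ne0$ and $K$ is closed. Write $\Ad_k^*\xi=\kappa(k)\xi$ for $k\in K$. Let $C_\xi$ be the quotient of $G\times\R_{>0}$ by the free and proper action $(g,r)\cdot k=(gk,r/\kappa(k))$. The group $G$ acts on $C_\xi$ by left multiplication, and $\R_{>0}$ acts by scaling $r$.

\begin{lemma}\label{lem:cone}
The form $r\,\xi(g^{-1}dg)$ descends to a form $\eta$ which makes $C_\xi$ a symplectic $G$-cone, with $j([g,r])=r\Ad_g^*\xi$.
\end{lemma}

\begin{proof}
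The form equals $(r\Ad_g^*\xi)(dg\,g^{-1})$, so it is $K$-invariant. It vanishes on the $K$-orbits because $\xi|_\fk=0$. Hence it descends, and all the assertions are clear except the non-degeneracy of $d\eta$. At the point $(1,r)$, the differential of the form on $G\times\R_{>0}$ is
\[
\big((a,s),(b,t)\big)\longmapsto s\,\xi(b)-t\,\xi(a)-r\,\xi([a,b]).
\]
Its kernel is $\{(a,r\chi(a))\mid a\in\fk\}$, the tangent space of the $K$-orbit. By $G$-invariance, $d\eta$ is non-degenerate everywhere.
\end{proof}

\subsection{The stratification theorem}

\begin{theorem}\label{th:ray}
Let $G$ act twisted Hamiltonian on $(M,\omega,\theta)$, let $\xi\in\fg^*$, and assume that the closure $L$ of $K=K_\xi$ acts properly on $M$. Choose $\omega$ to be $L$-invariant within its conformal class.
\begin{enumerate}[1)]
\item Each $P_{(H)}$ is a submanifold. Its characteristic leaves are the $K$-orbits, and the restrictions of $\omega$ and $\theta$ to it are basic.
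\end{enumerate}
If $K$ is closed, then moreover:
\begin{enumerate}[1)]
\item[2)] Each $P_{(H)}/K$ is a manifold, to which $(\omega,\theta)$ descends as an LCS structure. Its conformal class depends only on that of $\omega$.
\item[3)] If $\xi\ne0$, then $G$ acts properly on $M\times C_\xi$, and $M_\xi=P/K$ is isomorphic to $\Phi^{-1}(0)/G$, compatibly with the orbit type partitions and the two-forms.
\item[4)] The connected components of the manifolds $P_{(H)}/K$ form a stratification of $M_\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1) follows from Lemmas \ref{lem:pieces} and \ref{lem:equiv}. Let $K$ be closed, so that $K=L$.

2) The space $P_{(H)}/K=P_H/N(H)$ is a manifold, and the projection from $P_{(H)}$ is a submersion whose fibres are the characteristic leaves. So the basic forms $\omega$ and $\theta$ descend to an LCS structure. Two invariant forms in the conformal class differ by an invariant factor, which descends as well.

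3) The map $M\times C_\xi\to G/K$ is $G$-equivariant. Its fibre over the base point is $F=\{(x,[1,r])\}\cong M\times\R_{>0}$, so $M\times C_\xi\cong G\times_KF$. The action of $K$ on $F$ covers its action on $M$, and is therefore proper. Hence $G$ acts properly on $M\times C_\xi$.

By Lemma \ref{lem:equiv}, $\Phi^{-1}(0)$ is $G$-invariant. It meets $F$ in the set $\{(x,r)\mid\mu(x)=r\xi\}$, which projects homeomorphically and $K$-equivariantly onto $P$. Thus
\[
\Phi^{-1}(0)\cong G\times_KP,\qquad \Phi^{-1}(0)/G\cong P/K .
\]
Since $\eta$ restricts to zero on $F$, the form $\Omega$ restricts to $\omega$.

Under this identification the $G$-stabilizer of $x\in P$ is $K_x$. Consider the set of points of $P$ whose stabilizers lie in a given $G$-conjugacy class. On this set the $K$-conjugacy class of the stabilizer is locally constant. Indeed, the stabilizers near $x$ are $K$-conjugate to subgroups of $K_x$, and a compact Lie group is not isomorphic to a proper closed subgroup of itself. So the two orbit type partitions have the same connected pieces.

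4) The space $M_\xi$ is Hausdorff because the action is proper. By 3), it is enough to treat the quotient at zero of a proper twisted Hamiltonian $G$-action; for $\xi=0$ we are already in this case. So let $G$ act properly, let $\xi=0$, and take $\omega$ to be $G$-invariant.

The form $\theta$ vanishes on the orbits. An invariant tubular neighbourhood $\mathcal U$ of an orbit deformation retracts onto it, so $\theta=d\lambda$ on $\mathcal U$. The function $\lambda$ is invariant, since $d\lambda(X_a)=0$ and $G$ is connected. Hence $e^{-\lambda}\omega$ is an invariant symplectic form on $\mathcal U$, with equivariant momentum mapping $e^{-\lambda}\mu$. Theorem \ref{th:lw} stratifies the open subset $(\mu^{-1}(0)\cap\mathcal U)/G$ by orbit types, and such subsets cover the quotient.
\end{proof}

\subsection{Consequences for level sets}
If $\omega$ is invariant, a level set is itself the preimage of a ray for a larger group.

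\begin{corollary}\label{cor:singlevel}
Let $\omega$ be $G$-invariant, let $\theta^\omega$ be complete, and let $\xi$ be any value of $\mu$. Suppose that the Lie group $\widehat K$ generated by the flows of the fields $Y_a$, $a\in\fg_\xi$, acts properly on $M$. Then $\mu^{-1}(\xi)/\widehat K$ is a stratified space, and $\omega$ descends to an LCS form on each stratum. For regular $\xi$ this space is $N_\xi$.
\end{corollary}

\begin{proof}
The field $\theta^\omega$ is $G$-invariant and preserves $\omega$, and $i_{\theta^\omega}\omega=d_\theta(-1)$. So $G\times\R$ acts twisted Hamiltonian, with momentum mapping $\widehat\mu=(\mu,-1)$. Let $\widehat G$ be the quotient of $G\times\R$ by the kernel of this action. Since $d_\theta$ is injective, $\widehat\mu$ takes values in $\widehat\fg^*\subset\fg^*\oplus\R$.

For $\widehat\xi=(\xi,-1)$ we have $\mu^{-1}(\xi)=\widehat\mu^{-1}(\R_{>0}\widehat\xi)$. The kernel of $\widehat\xi$ consists of the classes of the pairs $(a,\xi(a))$, which act by $Y_a$. On the bracket of two such pairs $\widehat\xi$ takes the value $\xi([a,b])$. Thus $K_{\widehat\xi}=\widehat K$. This subgroup is closed in $\widehat G$ because it acts properly, and Theorem \ref{th:ray} applies. If $\xi$ is regular, \eqref{eq:perp} and \eqref{eq:B} show that $\F$ is spanned by the fields $Y_a$ with $a\in\fg_\xi$.
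\end{proof}

For an arbitrary form in the conformal class, the two alternatives in \eqref{star} can be read off in $M_\xi$. In the second one, smoothness of the leaf space need not be assumed.

\begin{proposition}\label{prop:types}
Let $\xi\neq0$ be regular, and let $K$ act properly on $M$ and freely on $P$, so that $M_\xi$ is an LCS manifold. Let $Z_0$ be a component of $Z$.
\begin{enumerate}[1)]
\item If $\nu\equiv0$ on $Z_0$, then $Z_0/K$ is a hypersurface of $M_\xi$, and $Z_0/\F$ is its space of characteristic curves.
\item If $\nu$ vanishes nowhere on $Z_0$ and $Z_0$ is compact, then $Z_0/\F$ is a compact LCS manifold, the projection onto it is a submersion, and it is a finite covering of a component of $M_\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The projection $\varpi:P\to M_\xi$ pulls the reduced form back to a positive multiple of $\omega|_P$.

1) By \eqref{eq:dr}, the closed hypersurface $Z_0\subset P$ is $K$-invariant. So $\F$ is the preimage of the characteristic line field of $Z_0/K$. As $K$ is connected, the leaves of $\F$ are the preimages of the characteristic curves.

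2) By \eqref{eq:dr}, $\varpi|_{Z_0}$ is a submersion, so the kernel of its differential is $\F$. By Ehresmann's theorem it is a fibre bundle, with compact fibre, over a component of $M_\xi$. The leaves of $\F$ are the components of the fibres, and these form a finite covering of the base.
\end{proof}

\section{Complex structures on the quotients}\label{sec:lck}

Let $(M,J,\omega,\theta)$ be LCK. This means that $J$ is integrable and $\omega(\cdot,J\cdot)$ is a Hermitian metric. Equivalently, $T^{0,1}M$ is involutive, $\omega$ vanishes on it, and $i\omega(u,\bar u)>0$ for $0\ne u\in T^{0,1}M$. A real vector field $X$ is {\em holomorphic} if $\mathcal L_XJ=0$. The {\em Lee field} $U$ is the metric dual of $\theta$, so that $\theta^\omega=-JU$ in our conventions. The structure is {\em Vaisman} if $\theta$ is parallel, or equivalently if $U$ is Killing. In that case $U$ and $JU$ are holomorphic (see \cite{do}).

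\subsection{Transverse polarizations}

\begin{definition}
Let $Q\subset M$ be a submanifold with characteristic foliation $\F$. A {\em transverse polarization} of $Q$ is an involutive complex subbundle $D\subset T_\C Q$ such that
\[
D+\overline D=T_\C Q,\qquad D\cap\overline D=\F_\C,\qquad \omega(D,D)=0,
\]
and $i\omega(v,\bar v)>0$ for $v\in D\setminus\F_\C$.
\end{definition}

Since $D$ is involutive and contains $\F_\C$, it is preserved by the flows tangent to $\F$. If the leaf space $N$ is a manifold and the projection is a submersion, $D$ therefore projects to an involutive subbundle of $T_\C N$. By the Newlander--Nirenberg theorem this is the bundle $T^{0,1}N$ of a complex structure, for which the reduced form is LCK.

\begin{lemma}\label{lem:pol}
Let $Q$ be a submanifold of an arbitrary LCK manifold $M$. Let $V$ be a finite-dimensional space of holomorphic vector fields such that evaluation is an isomorphism $V\to(T_xQ)^\omega$ for each $x\in Q$. Let $\A\subset V_\C$ be a complex subspace, closed under brackets, with $\A+\overline\A=V_\C$. Suppose that, at each point of $Q$ and for all $A,B\in\A$,
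\[
\omega(A,B)=0,\qquad i\omega(A,\bar A)\le0,
\]
with equality in the second relation only if $A\in\A\cap\overline\A$. Then the characteristic distribution of $Q$ is a foliation, and
\[
D=(T^{0,1}M+\A)\cap T_\C Q
\]
is a transverse polarization.
\end{lemma}

\begin{proof}
Fix $x\in Q$ and identify $V$ with $(T_xQ)^\omega$. Write $\dim_\C M=n$, $\dim(\A\cap\overline\A)=d$ and $\dim\A=d+s$. Then $\codim Q=d+2s$.

If $A,B\in\A$ and $A+\bar B$ is $\omega$-orthogonal to $\A$, then $\omega(B,\bar B)=0$, so $\bar B\in\A$. Hence
\[
\A^\omega\cap V_\C=\A,\qquad \F_\C=V_\C^\omega\cap V_\C=\A\cap\overline\A .
\]
In particular, $\F$ has constant rank $d$.

The sign conditions give $T^{0,1}_xM\cap\A=0$. So $E=T^{0,1}M\oplus\A$ is a subbundle of $T_\C M$ of rank $n+d+s$ in a neighbourhood of $Q$. It is involutive, because $T^{0,1}M$ is involutive, holomorphic fields preserve $T^{0,1}M$, and $[\A,\A]\subset\A$. At $x$,
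\[
(E+T_\C Q)^\omega=T^{0,1}M\cap\A^\omega\cap V_\C=T^{0,1}M\cap\A=0 .
\]
Thus $E$ is transverse to $T_\C Q$, and $D$ is a subbundle of rank $n-s$. Sections of $D$ extend locally to sections of $E$. The bracket of two such extensions lies in $E$ and is tangent to $Q$, so $D$ is involutive.

Let $v=u+A$ and $v'=u'+A'$ lie in $D_x$, with $u,u'\in T_x^{0,1}M$ and $A,A'\in\A$. The vectors $v$ and $v'$ are $\omega$-orthogonal to $V_\C$. Therefore
\begin{align*}
0=\omega(u,u')&=\omega(v,v')+\omega(A,A')=\omega(v,v'),\\
i\omega(v,\bar v)&=i\omega(u,\bar u)-i\omega(A,\bar A)\ge0 .
\end{align*}
Equality holds in the last line only if $u=0$ and $A\in\F_\C$. If $v\in D\cap\overline D$, the first line gives $\omega(v,\bar v)=0$, so $v\in\F_\C$. Conversely, $\F_\C\subset D\cap\overline D$. Finally, $D+\overline D$ has rank $2(n-s)-d=\dim Q$.
\end{proof}

The spaces $\A$ will come from the usual polarization of a coadjoint orbit.

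\begin{lemma}\label{lem:parabolic}
Assume that $G$ is compact or that $G_\xi=G$. There is a complex subalgebra $\fp\subset\fg_\C$ such that
\[
\fp+\bar\fp=\fg_\C,\qquad\fp\cap\bar\fp=(\fg_\xi)_\C,\qquad\xi([\fp,\fp])=0,
\]
and $i\xi([a,\bar a])<0$ for $a\in\fp\setminus(\fg_\xi)_\C$. The subalgebra $\fq=\fp\cap W_\C$ satisfies $\fq+\bar\fq=W_\C$ and $\fq\cap\bar\fq=(\fk_\xi)_\C$.
\end{lemma}

\begin{proof}
If $G_\xi=G$, take $\fp=\fg_\C$. If $G$ is compact, write $\xi=\langle z,\cdot\rangle$ for an invariant inner product, extended bilinearly to $\fg_\C$. Let $\fg^\lambda$ be the eigenspace of $\ad z$ with eigenvalue $i\lambda$, and take $\fp=\bigoplus_{\lambda\ge0}\fg^\lambda$. We have $\xi([a,b])=\langle[z,a],b\rangle$, and $\langle\fg^\lambda,\fg^{\lambda'}\rangle=0$ unless $\lambda+\lambda'=0$. It follows that $\xi([\fp,\fp])=0$ and $i\xi([a,\bar a])=-\sum_\lambda\lambda\,\langle a_\lambda,\overline{a_\lambda}\rangle$. This proves the assertions about $\fp$.

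If $\xi=0$, then $\fq=\fp$. Otherwise, in both cases there is $e\in\fg_\xi$ with $\xi(e)=1$. Then $\fp=\fq\oplus\C e$, and the assertions about $\fq$ follow from Remark \ref{rem:compact}.
\end{proof}

\subsection{LCK and Vaisman reduction}

\begin{theorem}\label{th:lck}
Let $G$ act holomorphically and twisted Hamiltonian on the LCK manifold $M$. Let $\xi\in\fg^*$, and assume that $G$ is compact or that $G_\xi=G$.
\begin{enumerate}[1)]
\item If $K_\xi$ is closed and acts properly, the LCS structure of each stratum of $M_\xi$ is LCK.
\item Let $\xi$ be regular, $N_\xi$ a manifold and $\pi$ a submersion. Then $N_\xi$, with the form of Theorem \ref{th:level}, is LCK in each of these cases:
\begin{enumerate}[(a)]
\item $\nu$ vanishes nowhere;
\item $\omega$ is $G$-invariant and $\theta^\omega$ is holomorphic.
\end{enumerate}
\item If $\omega$ is $G$-invariant and Vaisman, the quotients in 1) and 2b) are Vaisman.
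\end{enumerate}
\end{theorem}

\begin{proof}
1) Take $\omega$ to be $K_\xi$-invariant, and let $H\subset K_\xi$ be a stabilizer. The submanifold $M_H$ is complex, hence LCK. The group $K_\xi$ is connected and $\fk_\xi\subset\fq$, so $K_\xi$ preserves $\fq$. Averaging over $H$ then gives $\fq^H+\overline{\fq^H}=W^H_\C$. Put
\[
V=\{X_a|_{M_H}\mid a\in W^H\},\qquad \A=\{X_a|_{M_H}\mid a\in\fq^H\}.
\]
By Lemma \ref{lem:pieces}, Lemma \ref{lem:parabolic} and \eqref{eq:onP}, Lemma \ref{lem:pol} applies to $P_H\subset M_H$. The resulting polarization is invariant under $N(H)$. It therefore descends to $P_H/N(H)=P_{(H)}/K_\xi$.

2a) Let $P'$ be a neighbourhood of $Z$ in $P$ on which $d\mu$ is surjective. Apply Lemma \ref{lem:pol} to $P'$, with $V=\{X_a\mid a\in W\}$ and $\A=\{X_a\mid a\in\fq\}$. We get a transverse polarization $D$ of $P'$, whose characteristic distribution is $\F'_x=\fk_\xi\cdot x$. By \eqref{eq:dr}, $TZ+\F'=TP'$ along $Z$. Hence $\F=TZ\cap\F'$, and the inclusion induces an isomorphism $TZ/\F\cong(TP'/\F')|_Z$ which preserves $\omega$. Since $D$ contains $\F'_\C$, it is transverse to $T_\C Z$. So $D\cap T_\C Z$ is an involutive subbundle, and it corresponds to $D$ under this isomorphism. It is a transverse polarization of $Z$.

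2b) The fields $Y_a$ are holomorphic, and $a\mapsto Y_a(x)$ is an isomorphism $\fg\to(T_xZ)^\omega$ because $\xi$ is regular. As $\theta^\omega$ is $G$-invariant, $[Y_a,Y_b]=-X_{[a,b]}$. For $a,b\in\fp$ this equals $-Y_{[a,b]}$, since $\xi([a,b])=0$. By \eqref{eq:B}, $\omega(Y_a,Y_b)=\xi([a,b])$ on $Z$. So Lemma \ref{lem:pol} applies to $Z$, with $V=\{Y_a\mid a\in\fg\}$ and $\A=\{Y_a\mid a\in\fp\}$.

3) Let $Q$ be $P_H$ or $Z$, and let $(N,J_N,\omega_N,\theta_N)$ be its quotient, normalized so that $\omega_N$ and $\theta_N$ pull back to $\omega|_Q$ and $\theta|_Q$. The Lee field $U$ preserves $J$, $\omega$ and $\theta$, and it is $G$-invariant. Hence $d_\theta(U\rho_a)=\mathcal L_U(i_{X_a}\omega)=0$, and so $U\rho_a=0$. Also, $d\rho_a(\theta^\omega)=-\theta(X_a)=0$. Thus $U$ and $\theta^\omega=-JU$ are $G$-invariant fields which preserve $\mu$, and they are tangent to $Q$.

The field $U$ commutes with the fields $X_a$ and with $\theta^\omega$, so it preserves $\F$ and $D$. It projects to a field $U_N$ which preserves $J_N$ and $\omega_N$, and which is therefore Killing. The field $\theta^\omega$ projects to the $\omega_N$-dual of $\theta_N$. Now
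\[
U+iJU\in T^{0,1}M\cap T_\C Q\subset D,
\]
so $JU$ projects to $J_NU_N$. Hence $-J_NU_N$ is the $\omega_N$-dual of $\theta_N$. This says that the Killing field $U_N$ is the Lee field of $N$.
\end{proof}

\section{Examples and counterexamples}\label{sec:ex}

\subsection{Cosphere bundles of compact groups}
Let $G$ be compact and connected, with $\dim G\ge2$, and let $S\subset\fg^*$ be the unit sphere of an invariant inner product. The cosphere bundle $G\times S$ has the contact form $\alpha=-p(dg\,g^{-1})$, where $p\in S$. Consider the compact LCS manifold
\[
M=S^1\times G\times S,\qquad\theta=dt,\qquad\omega=d_\theta\alpha,
\]
with the free action $h\cdot(t,g,p)=(t,hg,\Ad_h^*p)$. This action preserves $\alpha$ and $\theta$, and \eqref{eq:cartan} gives $\mu=p$. For $\xi\in S$ we have $P\cong S^1\times G$ and $M_\xi=S^1\times(K_\xi\backslash G)$.

Now let $u\in C^\infty(S^1\times G)$ and use the form $e^u\omega$, whose momentum mapping is $e^up$. Then
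\[
Z\cong\{u=0\}\subset S^1\times G,\qquad \nu(a)=du(X_a),
\]
and $\xi$ is a regular value exactly when $0$ is a regular value of $u$.

\begin{example}[Quotients with $\nu\ne0$]
Take $G=G'\times S^1$, with angle $q$ on the last factor, and $\xi=(\xi',0)$ with $K_{\xi'}\subset G'$ closed. Then $K_\xi=K_{\xi'}\times S^1$. For $u=\sin q$, the form $\nu$ vanishes nowhere on $Z$, and $N_\xi$ consists of two copies of $S^1\times(K_{\xi'}\backslash G')$. Neither (S1) nor (S2) holds. For $G'=SU(2)$ we get two copies of $S^1\times S^3$, while $\dim M-\dim G-\dim G_\xi=2$.
\end{example}

\begin{example}[Condition \eqref{star} cannot be omitted]\label{ex:counter}
Take $G=T^2$, with angles $q_1,q_2$, so that $M=T^4$. Let $\xi=dq_1$. Then $\fk_\xi=\R\partial_{q_2}$ and $\omega|_P=dt\wedge dq_1$. Put
\[
u=\sin^3q_2+A\sin q_2-\tfrac12\sin t,\qquad A=2-\cos t-\cos q_1\ge0 .
\]
On $\{u=0\}$ we have $|\sin q_2|^3\le\frac12$, so $\cos q_2\ne0$. Hence
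\[
\partial u/\partial q_2=(3\sin^2q_2+A)\cos q_2
\]
vanishes on $\{u=0\}$ exactly at the two points with $t=q_1=0$ and $q_2\in\{0,\pi\}$. At these points $\partial u/\partial t=-\frac12$. So $\xi$ is regular, $Z$ is a closed surface, and $\omega|_Z$ vanishes at exactly two points.

Away from these points $\F=0$, so every curve tangent to $\F$ is constant. Thus $N_\xi=Z$ is a smooth manifold and $\pi$ is the identity. But no multiple of $\omega|_Z$ is non-degenerate.
\end{example}

\begin{example}[Quotients which are not stratified]\label{ex:wild}
In each of the following cases the LCS form is invariant and the action is free.
\begin{enumerate}[1)]
\item Let $u=u(t)$ vanish exactly on a Cantor set $E\subset S^1$, and take $G=T^2$ and $\xi=dq_1$. Then $Z=E\times T^2$. Since $du=0$ along $Z$, the Lee form there is $dt$, and the fields $Y_a$ span $\R\partial_{q_2}$. Their orbit space is $E\times S^1$. If the $G$-orbits are collapsed as well, the quotient is $E$ itself. This is also the quotient $N_\xi$ by smooth curves in $Z$, all of which lie in the Lagrangian tori $\{t\}\times T^2$. In fact every quotient of $Z$ with connected fibres is compact and has infinitely many components, so it is not a stratified space.
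\item Take $G=T^2$ and $u=0$, and restrict the action to the first circle. Writing $p=(\cos\phi,\sin\phi)$, the momentum mapping is $\cos\phi$. Every $c\in(-1,1)$ is regular. Its level set consists of two $3$-tori, on which
\[
\omega=dt\wedge\big(c\,dq_1\pm\sqrt{1-c^2}\,dq_2\big).
\]
For all but countably many $c$ the leaves of $\F$ are irrational lines, and $N_c$ is not Hausdorff.
\item If $G=T^2$ and $\xi$ has irrational slope, then $M_\xi=S^1\times(K_\xi\backslash T^2)$ is not Hausdorff. So the closedness of $K_\xi$ is needed in Theorem \ref{th:ray}.
\end{enumerate}
\end{example}

\subsection{A non-abelian reduction of Hopf manifolds}

\begin{example}\label{ex:hopf}
Let $n\ge2$ and let $M=S^1\times S^{4n-1}$ be the standard Hopf manifold, with its Vaisman form $\omega=d_\theta\alpha$. Write the points of the sphere as $(z,w)\in\C^n\oplus\C^n=\C^2\otimes\C^n$, and let $G=SU(2)$ act on the factor $\C^2$. Then $\rho_b=-\alpha(X_b)$, and $\theta^\omega=(iz,iw)$ is the Reeb field.

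Let $k>l>0$ be coprime and $c=(k-l)/(k+l)$. Let $\xi$ vanish on the off-diagonal matrices and take the value $c$ on $a=\operatorname{diag}(i,-i)$. Then $G_\xi$ is a circle, and
\[
Z=S^1\times\{\langle z,w\rangle=0,\ |w|^2-|z|^2=c\}\cong S^1\times \mathrm{St}_2(\C^n),
\]
where $\mathrm{St}_2(\C^n)$ is the manifold of unitary two-frames. On $Z$ the vectors $z$ and $w$ are linearly independent. The field $Y_b$ is induced by the matrix $b+i\xi(b)\,\mathrm{Id}$, so it has no zeros on $Z$ for $b\neq0$. Hence $\xi$ is regular. The foliation $\F$ is spanned by
\[
Y_a=\big(i(1+c)z,\,-i(1-c)w\big),
\]
so its leaves are the orbits of the free circle action with weights $(k,-l)$. By Theorem \ref{th:lck}, the quotient
\[
N_\xi=S^1\times \mathrm{St}_2(\C^n)/S^1
\]
is Vaisman, although $G_\xi\ne G$.

Here $K_\xi$ is trivial, so $M_\xi=P=S^1\times\{\langle z,w\rangle=0,\ |w|>|z|\}$ is Vaisman too. However, $P$ is not a complex submanifold of $M$: the vector $(w/|w|^2,-z/|z|^2)$ is tangent to $P$, and its image under $J$ is not. So the reduced complex structure cannot be obtained by restricting $J$.
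\end{example}

\end{document}
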